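\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Da{\Lambda^\alpha}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\tu{\widetilde u}
\def\eps{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal stability for fractal Burgers equation]
{Optimal stability estimates for entropy solutions to fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the difference of two bounded entropy solutions of $u_t+(-\partial_x^2)^{\alpha/2}u+uu_x=0$. Alibaud, Imbert \& Karch (SIAM J. Math. Anal. {\bf 42} (2010), 354--376) proved that it has the $L^1$--$L^p$ decay of the linear equation if one of the two initial data is non-decreasing. We remove this hypothesis and identify the best constant, for all $\alpha\in(0,2]$, $p\in[1,\infty]$ and $t>0$, in terms of the negative variation $m$ of that datum. It is the $L^p$-norm of the normalized derivative of the solution issued from a downward jump of size $m$. If $\alpha<1$, the $L^1$--$L^\infty$ estimate holds exactly for $t>T_m$, where $T_m$ is the lifetime of this jump. The same waiting time suffices for general fluxes in every dimension. If $\alpha=1$, the best $L^1$--$L^\infty$ constant is of order $(1+m)^{-2}e^{\pi m/4}t^{-1}$. We deduce the sharp large time asymptotics for $\alpha<1$ and all step-like data.
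\end{abstract}

\maketitle

\section{Introduction}

This article deals with the stability of solutions of the fractal Burgers equation
\begin{align}
&u_t+\Da u+uu_x=0,\quad x\in\R,\ t>0,\label{eq}\\
&u(x,0)=u_0(x).\label{ini}
\end{align}
Here $0<\alpha\le2$ and $\Da$ is the Fourier multiplier with symbol $|\xi|^\alpha$, normalized so that $\Lambda^2=-\partial_x^2$. We write $S_\alpha(t)=p_\alpha(t)\,*$ for the semi-group generated by $-\Da$. All initial data belong to $L^\infty(\R)$, and all solutions are entropy solutions.

The guiding example is that of step-like data:
\begin{equation}\label{step}
u_0-U_0\in L^1(\R),\qquad U_0\equiv u_-\mathbf 1_{(-\infty,0)}+u_+\mathbf 1_{(0,\infty)},\qquad u_\pm\in\R.
\end{equation}

\subsection{Known results}
For $1<\alpha\le2$ and $u_-<u_+$, solutions with data \eqref{step} approach a rarefaction wave. See Karch, Miao and Xu \cite{KMX}, and Phan and Stefanov \cite{PS} for the optimal exponents. For $0<\alpha\le1$, Alibaud, Imbert and Karch \cite[Thm.~1.1]{AIK} proved that two solutions satisfy
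\begin{equation}\label{aik}
\|u(t)-\tu(t)\|_p\le C(\alpha)\,t^{-\frac1\alpha(1-\frac1p)}\|u_0-\tu_0\|_1
\end{equation}
\emph{provided $\tu_0$ is non-decreasing}. For $u_-<u_+$ they deduced that $u$ behaves like $S_\alpha(t)U_0$ if $\alpha<1$, and like a self-similar solution if $\alpha=1$. Monotonicity gives a sign to the convection term in their energy estimate.

For $\alpha=1$, Albritton and Beekie \cite{AB} removed the monotonicity assumption. They treat general fluxes, all dimensions and $L^q$--$L^p$ estimates, with a constant depending in an unspecified way on the sup norms of both data. Their proof uses the instantaneous smoothing of the critical equation. This tool is not available for $\alpha<1$, where shocks do form \cite{ADV,KNS}. In that range, eventual regularity was proved by Chan, Czubak and Silvestre \cite{CCS} for $\alpha$ close to $1$, and by Kiselev \cite{K} for periodic solutions and all $\alpha$. We know of no earlier version of \eqref{aik} for $\alpha<1$ without monotonicity, and of no determination of the best constant.

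\subsection{Main results}
We measure the failure of monotonicity of $g\in L^\infty(\R)$ by its \emph{negative variation} and by its \emph{largest drop}:
$$
V^-(g)\equiv\sup_{h>0}\frac1h\big\|(g-g(\cdot+h))_+\big\|_1,\qquad
D(g)\equiv\sup_{h>0}\big\|(g-g(\cdot+h))_+\big\|_\infty .
$$
Thus $V^-(g)$ is the mass of the negative part of $g'$. Both quantities vanish exactly when $g$ is non-decreasing. Moreover $D(g)\le\min\{V^-(g),\osc g\}$, so $D(g)$ is always finite.

For $m>0$, let $W_m$ be the solution of \eqref{eq} with datum $-\frac m2\sign x$, and put
$$
K_m(t)\equiv-\frac1m\,\partial_xW_m(t),\qquad K_0(t)\equiv p_\alpha(t).
$$
These are probability measures. We set $\|K_m(t)\|_1=1$. For $p>1$ we set $\|K_m(t)\|_p=\infty$ if $K_m(t)$ has no density in $L^p$.

\begin{theorem}{\bf (Optimal stability estimate)}\label{thm:main}\\
Let $0<\alpha\le2$, $m\ge0$ and $t>0$. Let $u,\tu$ be the solutions of \eqref{eq} with data $u_0,\tu_0\in L^\infty(\R)$.
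\begin{itemize}
\item[(i)] If $V^-(\tu_0)\le m$, then for all $p\in[1,\infty]$
\begin{equation}\label{main}
\|u(t)-\tu(t)\|_p\le\|K_m(t)\|_p\,\|u_0-\tu_0\|_1 .
\end{equation}
For each $\alpha,m,t,p$, this constant is the smallest possible. In particular, when it is infinite, no finite constant works.
\item[(ii)] If only $D(\tu_0)\le m$, and if $A\equiv\|K_m(t)\|_\infty<\infty$, then for $1\le q\le p\le\infty$
\begin{equation}\label{qp}
\|u(t)-\tu(t)\|_p\le A^{\frac1q-\frac1p}(1+mtA)^{1-\frac1q}\,\|u_0-\tu_0\|_q .
\end{equation}
This constant is the smallest possible for $(q,p)=(1,1)$, $(1,\infty)$ and $(\infty,\infty)$. Moreover,
\begin{equation}\label{lip}
-mA\le\tu_x(t)\le A\osc\tu_0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{rem}
\begin{enumerate}
\item The case $m=0$ is \eqref{aik}, now with the constant $\|p_\alpha(1)\|_p$ of the linear equation. As in \eqref{aik}, the constants do not depend on $u_0$.
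\item Part (ii) applies to every pair of bounded data. We do not claim that its constant is optimal for the remaining pairs $(q,p)$.
\end{enumerate}
\end{rem}

The next two theorems give the size of the best constant. We put
$$
G_\alpha\equiv\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2).
$$

\begin{theorem}{\bf (Exact waiting time for $\alpha<1$)}\label{thm:super}\\
Let $0<\alpha<1$. There is $\mu_\alpha\in(0,\infty)$ such that the following holds for every $m>0$, with $T_m\equiv(m/\mu_\alpha)^{\alpha/(1-\alpha)}$.
\begin{itemize}
\item[p1.] If $t<T_m$, then $K_m(t)$ has an atom at the origin.
\item[p2.] $K_m(T_m)$ has a density, which is bounded away from the origin and comparable to $|x|^{-\alpha}$ near it.
\item[p3.] If $t>T_m$, then $K_m(t)$ has a bounded density.
\item[p4.] For every $p\in[1,\infty]$, the ratio $\|K_m(t)\|_p/\|p_\alpha(t)\|_p$ is non-increasing in $t$ and tends to $1$ as $t\to\infty$. Whenever the denominator is positive,
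\begin{equation}\label{explicit}
\|K_m(t)\|_\infty\le\frac1{2(2G_\alpha t)^{1/\alpha}-mt}.
\end{equation}
\end{itemize}
Hence, for $p>1$, an $L^1$--$L^p$ estimate holds in the class $V^-(\tu_0)\le m$ if and only if either $t>T_m$, or $t=T_m$ and $p<1/\alpha$.
\end{theorem}

\begin{theorem}{\bf (Size of the best constant for $\alpha\ge1$)}\label{thm:crit}\\
Let $m\ge0$ and $t>0$. If $\alpha=1$ and $1<p\le\infty$, then
\begin{equation}\label{crit}
\|K_m(t)\|_p\asymp\frac1{1+m}\left(\frac{e^{\pi m/4}}{(1+m)\,t}\right)^{1-\frac1p},
\end{equation}
with implicit constants depending only on $p$. If $1<\alpha\le2$, then $\|K_m(t)\|_\infty\asymp t^{-1/\alpha}+m^{1/(\alpha-1)}$, with implicit constants depending only on $\alpha$.
\end{theorem}

\subsection{Large time behavior and general fluxes}
For $\alpha=1$ and $u_->u_+$, estimates \eqref{main} and \eqref{crit} give the best constant in the convergence toward the self-similar solution. For $\alpha<1$, we extend \cite[Thm.~1.3]{AIK} to all end states and show that its rate is exact.

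\begin{theorem}{\bf (Sharp asymptotics for all step-like data)}\label{thm:asy}\\
Let $0<\alpha<1$ and assume \eqref{step}. Put $m\equiv(u_--u_+)_+$ and $\overline c\equiv(u_-+u_+)/2$. For all $p\in[1,\infty]$ and $t>T_m$ (with $T_0\equiv0$),
\begin{multline*}
\|u(t)-(S_\alpha(t)U_0)(\cdot-\overline ct)\|_p\\
\le\|K_m(t)\|_p\|u_0-U_0\|_1+C(\alpha)(u_+-u_-)^2\,t^{1-\frac1\alpha(1-\frac1p)} .
\end{multline*}
If $u_-\ne u_+$, the left-hand side is at least $c\,t^{1-\frac1\alpha(1-\frac1p)}$ for some $c>0$ and all large $t$. It then tends to zero if and only if $p>\frac1{1-\alpha}$.
\end{theorem}

The solution $W_m$ also controls the equations
\begin{equation}\label{gen}
u_t+(-\Delta)^{\alpha/2}u+\operatorname{div}f(u)=0,\quad x\in\R^d,\ t>0.
\end{equation}
The following is the supercritical counterpart of the stability estimate of \cite{AB}. The normalization $|f''|\le1$ can always be achieved by multiplying $u$ by a constant.

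\begin{theorem}{\bf (General fluxes in any dimension)}\label{thm:multi}\\
Let $0<\alpha<1$, $d\ge1$ and $m>0$. Let $f\in C^\infty(\R;\R^d)$ satisfy $|f''|\le1$ on a closed interval $J$ of length at most $m$. Let $u,\tu$ be entropy solutions of \eqref{gen} whose data take values in $J$. Then $\|\nabla u(t)\|_\infty\le m\|K_m(t)\|_\infty$ for $t>T_m$. For every $\theta>1$ there is $C=C(d,\alpha,\theta)$ such that
$$
\|u(t)-\tu(t)\|_p\le Ct^{-\frac d\alpha(\frac1q-\frac1p)}\|u_0-\tu_0\|_q
\quad\text{for }t\ge\theta T_m,\ 1\le q\le p\le\infty .
$$
\end{theorem}

The extremal data in Theorem \ref{thm:main}(i) take values in $[-m/2,m/2]$, so the last estimate fails in general for $\theta=1$.

\subsection{Method and related ideas}
We run a maximum principle for $\int_E(u-\tu)\,dx$, where $E$ ranges over intervals or over all sets of finite measure. For intervals, this is a one-sided form of the method of moduli of continuity \cite{KNV,KNS}. Kiselev \cite{K} used time-dependent moduli with a jump and related them to supersolutions of an equation of Burgers type. Andrews and Clutterbuck \cite{AC} used an exact solution as an optimal modulus for local equations. For general sets, the argument is a comparison of mass concentrations, as in \cite{DNR} for chemotaxis and \cite{VV} for fractional diffusion.

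Lemma \ref{lem:gap} is inspired by the principle of \cite{BCMR} that a singular solution for one value of a parameter yields bounded solutions for smaller values. The proof of Theorem \ref{thm:multi} uses a nonlinear lower bound of the type introduced in \cite{CV}.

\subsection{Organization of the article}
Section \ref{sec:ent} collects the facts on entropy solutions that we need. The comparison principle is proved for the regularized equation in Section \ref{sec:reg}, and Theorem \ref{thm:main} follows in Section \ref{sec:lim}. Sections \ref{sec:super} and \ref{sec:crit} study $K_m$ for $\alpha<1$ and $\alpha\ge1$. Theorems \ref{thm:asy} and \ref{thm:multi} are proved in Section \ref{sec:asy}. One technical lemma is proved in the appendix.

\section{Entropy solutions}\label{sec:ent}

\subsection{Integral representation of $\Da$}
For $0<\alpha<2$ we have
$$
\Da\phi(x)=G_\alpha\,\mathrm{p.v.}\!\int_\R\frac{\phi(x)-\phi(y)}{|x-y|^{1+\alpha}}\,dy .
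$$
We put $k\equiv2G_\alpha/\alpha$ and, if $\alpha<1$, $k_1\equiv k/(1-\alpha)$ and $k_2\equiv k/(1-\alpha)^2$.

Let $\alpha<1$, and let $\phi$ be bounded, odd and locally Lipschitz on $(0,\infty)$. For $x>0$ the formula becomes
\begin{equation}\label{half}
\Da\phi(x)=\int_0^\infty(\phi(x)-\phi(y))\,\mathcal J(x,y)\,dy+kx^{-\alpha}\phi(x),
\end{equation}
where $\mathcal J(x,y)\equiv G_\alpha(|x-y|^{-1-\alpha}-(x+y)^{-1-\alpha})$ is symmetric and positive. Since $\mathcal J=O(y^{-2-\alpha})$ as $y\to\infty$, we use \eqref{half} to define $\Da$ on odd functions of linear growth as well. It vanishes on $\phi(x)=x$, as one sees by applying it to $\sign(x)\min\{|x|,r\}$ and letting $r\to\infty$.

\begin{lemma}\label{lem:conc}
Let $0<\alpha<2$. Let $\phi$ be bounded, odd, non-decreasing, and concave on $(0,\infty)$. Then $\Da\phi\in L^1_{loc}(0,\infty)$ and, for a.e. $x>0$:
\begin{itemize}
\item[(a)] $\Da\phi(x)\ge kx^{-\alpha}(\phi(x)-x\phi'(x))\ge0$;
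\item[(b)] if $\alpha<1$, then $\Da\phi(x)\le k_1x^{-\alpha}\phi(x)$;
\item[(c)] if $\alpha=1$, then $\int_{x/2}^x\Lambda^1\phi\,dy\le C\phi(x)$, with an absolute constant $C$;
\item[(d)] if $\alpha>1$, then $\int_0^\infty\Da\phi\,dy=C(\alpha)\int_0^\infty y^{-\alpha}\phi\,dy$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app}.

\subsection{Existence, uniqueness and stability}
\begin{theorem}[\cite{A07}]
Let $0<\alpha<2$ and let $f$ be locally Lipschitz. For each $u_0\in L^\infty(\R^d)$, equation \eqref{gen} has a unique entropy solution. It belongs to $C([0,\infty);L^1_{loc})$, solves \eqref{gen} in the sense of distributions, and stays between the essential bounds of $u_0$. Ordered data give ordered solutions. If $|f'|\le L$ on an interval containing the values of $u_0$ and $\tu_0$, then
\begin{equation}\label{loc}
\int_{B(x_0,R)}|u(t)-\tu(t)|\,dx\le\int_{B(x_0,R+Lt)}S_\alpha(t)|u_0-\tu_0|\,dx .
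\end{equation}
\end{theorem}

In particular, the flow is an $L^1$-contraction. Also, bounded $L^1_{loc}$-convergence of the data implies $L^1_{loc}$-convergence of the solutions at each time. For $\alpha=2$, these two consequences and the comparison principle are classical. For $1<\alpha\le2$, the solution of \eqref{eq}--\eqref{ini} belongs to $C_b^\infty(\R\times(a,\infty))$ for all $a>0$ \cite{DGV}.

Solutions of \eqref{eq} satisfy the Duhamel formula
\begin{equation}\label{duh}
u(t)=S_\alpha(t)u_0-\frac12\partial_x\int_0^tS_\alpha(t-\tau)u^2(\tau)\,d\tau\quad\text{in }\mathcal D'(\R).
\end{equation}
If $u$ is a solution, so are $-u(-x,t)$, $u(x-\sigma t,t)+\sigma$ and $\lambda^{\alpha-1}u(\lambda x,\lambda^\alpha t)$, for $\sigma\in\R$ and $\lambda>0$.

\subsection{Solutions of the Riemann problem}
For real $\mu\ne0$, let $-\mu H_\mu$ be the solution with datum $-\frac\mu2\sign x$. Let $H_0(x,t)\equiv\int_0^xp_\alpha(y,t)\,dy$. Each $H_\mu(t)$ is odd and non-decreasing. It has the limits $\pm\frac12$ at $\pm\infty$, by $L^1_{loc}$-stability applied to translates. For $m\ge0$ we have $K_m=\partial_xH_m$, and we write $w_m\equiv mH_m$. Scaling gives
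\begin{equation}\label{scal}
H_\mu(x,t)=H_{\mu t^{1-1/\alpha}}(xt^{-1/\alpha},1),
\end{equation}
and \eqref{duh} reads
\begin{equation}\label{duhH}
H_\mu(t)=H_0(t)+\frac\mu2\,\partial_x\int_0^tS_\alpha(t-\tau)H_\mu^2(\tau)\,d\tau .
\end{equation}
Hence $H_\mu(t)\to H_0(t)$ in $\mathcal D'(\R)$ as $\mu\to0$. The functions are monotone and the limit is continuous, so
\begin{equation}\label{mu0}
\lim_{\mu\to0}H_\mu(x,t)=H_0(x,t)\quad\text{for all }x\in\R,\ t>0 .
\end{equation}

\section{Regularized problem}\label{sec:reg}

Let $\cL\equiv\Da-\eps\partial_x^2$, where $\eps>0$ if $\alpha\le1$ and $\eps=0$ if $\alpha>1$. We consider
\begin{equation}\label{reg}
u_t+\cL u+uu_x=0 .
\end{equation}
For bounded data this equation has a unique global smooth solution, and the comparison principle holds (\cite{DGV}, \cite[Sect.~3]{AIK}). For $\alpha\le1$, this solution converges to the entropy solution in $C([0,T];L^1_{loc})$ as $\eps\to0$ \cite[Thm.~4.1]{AIK}. The kernel $P_h$ of $e^{-h\cL}$ is a mixture of centered Gaussians. It is therefore an even probability density, non-increasing on $(0,\infty)$.

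We call a solution of \eqref{reg} \emph{regular} if $u_0'\in C_c^\infty(\R)$. Such a solution belongs to $C_b^\infty(\R\times[0,T])$, and
$$
u_x\in X\equiv\bigcap_{j\in\mathbb N,\ T>0}C^1([0,T];W^{j,1}(\R)).
$$
The difference of two regular solutions also belongs to $X$ if it is initially in $C_c^\infty$. These standard facts follow from the Duhamel formula, because $\|\partial_xP_h\|_1$ is integrable near $h=0$.

Let $\cI$ be the class of bounded intervals and $\cM$ the class of Borel sets of finite measure. Both contain the empty set. Fix $\cE\in\{\cI,\cM\}$. For a function $v$ and a non-negative measure $K$, we write
$$
v\prec K\quad\text{if}\quad\int_Ev\,dx\le K\big(\big[-\tfrac{|E|}2,\tfrac{|E|}2\big]\big)\quad\text{for all }E\in\cE .
$$

\begin{prop}\label{prop:reg}
Let $b$ and $-w$ be regular solutions of \eqref{reg}, with $w$ odd and non-decreasing in $x$. Assume that $-b_x(0)\prec w_x(0)$.
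\begin{itemize}
\item[(a)] We have $-b_x(t)\prec w_x(t)$ for all $t>0$.
\item[(b)] Let $\kappa\in\R$, $\gamma>0$, and let $v\in X$ solve
\begin{equation}\label{veq}
v_t+\cL v+(bv+\kappa v^2)_x=0 .
\end{equation}
If $v(0)\prec\gamma w_x(0)$, then $v(t)\prec\gamma w_x(t)$ for all $t>0$.
\end{itemize}
\end{prop}

\begin{proof}
The function $v=-b_x$ solves \eqref{veq} with $\kappa=0$. We give one argument, which is applied first to this $v$ with $\gamma=1$, and then to the $v$ of (b). Note that $w_t+\cL w=ww_x$.

Fix $T,\delta>0$ and $N>\sup_{[0,T]}(\gamma\|w_x\|_\infty+\|b_x\|_1)$. Put $\sigma(t)\equiv\delta e^{Nt}$ and
\begin{gather*}
\Omega(r,t)\equiv2\gamma w(r,t)+\sigma(t)(1+2r),\\
F(t)\equiv\sup_{E\in\cE}\Big\{\int_Ev(t)\,dx-\Omega(|E|/2,t)\Big\}.
\end{gather*}
As $\delta$ is arbitrary, it suffices to prove that $F<0$ on $[0,T]$.

\medskip
{\it Step 1: a first contact.} Only sets with $|E|\le\sup_{[0,T]}\|v\|_1/\delta$ matter in the supremum, so $F$ is continuous. Moreover $F(0)\le-\delta$. Suppose that $F$ has a first zero $t_0\in(0,T]$. From now on, functions are evaluated at $t_0$.

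The supremum is attained. For $\cE=\cI$, maximizing intervals cannot escape to infinity, since $v\in L^1$ and $\Omega\ge\delta$. For $\cE=\cM$, let $v_+^\#$ be the symmetric decreasing rearrangement of $v_+$. Then
$$
\max_{|E|\le2\rho}\int_Ev\,dx=\int_{-\rho}^\rho v_+^\#\,dx
$$
is attained and is continuous in $\rho$, while $\Omega$ is increasing. In both cases let $E$ be a maximizer, and put $2r\equiv|E|$. Then $r>0$.

\medskip
{\it Step 2: the convection term.} Let $\lambda\equiv\frac12\Omega_r(r)=\gamma w_x(r)+\sigma>0$ and $\beta\equiv-\int_Eb_x\,dx$. We claim that
\begin{equation}\label{conv}
-\int_E(bv+\kappa v^2)_x\,dx=\lambda\beta .
\end{equation}
If $\cE=\cI$, maximality gives $v=\lambda$ at both endpoints of $E$, and \eqref{conv} follows.

If $\cE=\cM$, adding or removing a set of small measure shows that $v\ge\lambda$ a.e. on $E$ and $v\le\lambda$ a.e. outside $E$. The function $\zeta\equiv(v-\lambda)_+$ is Lipschitz with compact support. Since $v_x=0$ a.e. on $\{v=\lambda\}$, we have $\zeta=(v-\lambda)\mathbf 1_E$ and $\zeta_x=v_x\mathbf 1_E$ a.e. Therefore
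$$
\mathbf 1_E\,(bv+\kappa v^2)_x=(b\zeta+\kappa\zeta^2+2\kappa\lambda\zeta)_x+\lambda b_x\mathbf 1_E\quad\text{a.e.},
$$
and integration gives \eqref{conv}.

We also have
\begin{equation}\label{beta}
\beta\le2w(r)+\sigma(1+2r)\qquad\text{and}\qquad\beta\le\|b_x\|_1 .
\end{equation}
The first bound follows from $F(t_0)=0$ in case (a), and from (a) in case (b).

\medskip
{\it Step 3: the diffusion term.} The function $\psi_h\equiv P_h*\mathbf 1_{(-r,r)}$ is even, non-increasing on $(0,\infty)$, and takes values in $[0,1]$. Thus $\psi_h=\int_0^1\mathbf 1_{(-r_s,r_s)}\,ds$ for some radii $r_s\ge0$, and
\begin{equation}\label{layer}
\int_0^1\Omega(r_s)\,ds=\gamma\!\int_\R\psi_hw_x\,dx+\sigma\Big(1+\int_\R\psi_h\,dx\Big)
=2\gamma(P_h*w)(r)+\sigma(1+2r).
\end{equation}
If $\cE=\cI$, let $\overline v\equiv v(\cdot+x_E)$, where $x_E$ is the midpoint of $E$. If $\cE=\cM$, let $\overline v\equiv v_+^\#$. In both cases $\int_{-\rho}^\rho\overline v\,dx\le\Omega(\rho)$ for all $\rho\ge0$, and
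$$
\int_EP_h*v\,dx\le\int_\R\psi_h\overline v\,dx\le\int_0^1\Omega(r_s)\,ds=2\gamma(P_h*w)(r)+\sigma(1+2r).
$$
The first inequality is an identity for $\cI$. For $\cM$ it is the Riesz rearrangement inequality \cite[Ch.~3]{LL}. The two ends of this chain agree at $h=0$. Differentiating there, we get
\begin{equation}\label{diff}
-\int_E\cL v\,dx\le-2\gamma\,\cL w(r).
\end{equation}

\medskip
{\it Conclusion.} The function $t\mapsto\int_Ev(t)\,dx-\Omega(r,t)$ is negative before $t_0$ and vanishes at $t_0$. Its derivative at $t_0$ is therefore non-negative. By \eqref{conv}, \eqref{diff} and \eqref{beta},
\begin{equation}\label{contra}
\begin{split}
0&\le(\gamma w_x(r)+\sigma)\beta-2\gamma w(r)w_x(r)-N\sigma(1+2r)\\
&\le\sigma(1+2r)\big(\gamma\|w_x\|_\infty+\|b_x\|_1-N\big)<0 .
\end{split}
\end{equation}
This is a contradiction.
\end{proof}

\section{Passage to the limit $\eps\to0$ and optimal estimates}\label{sec:lim}

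\begin{prop}\label{prop:ent}
Let $0<\alpha\le2$ and $m\ge0$. Assume that either $\cE=\cI$ and $D(\tu_0)\le m$, or $\cE=\cM$ and $V^-(\tu_0)\le m$. Let $v$ be $u-\tu$ or $\tu-u$. If $\int_Ev(0)\,dx\le M<\infty$ for all $E\in\cE$, then $v(t)\prec MK_m(t)$ for all $t>0$.
\end{prop}

\begin{proof}
By \eqref{mu0} we may assume that $m>0$, and clearly also that $M>0$. It suffices to test with bounded sets $E$.

Let $\rho_n$ be mollifiers and $\pi_n(x)\equiv\max\{-n,\min\{x,n\}\}$. Replace $\tu_0$ by $\rho_n*((\rho_n*\tu_0)\circ\pi_n)$ and $v(0)$ by $\rho_n*(v(0)\mathbf 1_{[-n,n]})$. This preserves the hypotheses, and the new data converge boundedly in $L^1_{loc}$. So we may assume that $\tu_0',v(0)\in C_c^\infty$. Then, for some $C$ and all $E\in\cE$,
$$
-\int_E\tu_0'\,dx\le\min\{m,C|E|\},\qquad\int_Ev(0)\,dx\le\min\{M,C|E|\}.
$$

Let $\chi$ be smooth, odd, non-decreasing, concave on $(0,\infty)$ and equal to $1$ on $[1,\infty)$. Let $-w^{\eps,j}$ solve \eqref{reg} with $w^{\eps,j}(x,0)=\frac m2\chi(jx)$. Let $u^\eps,\tu^\eps$ solve \eqref{reg} with data $u_0,\tu_0$. Then $v^\eps\equiv\pm(u^\eps-\tu^\eps)$ solves \eqref{veq} with $b=\tu^\eps$ and $\kappa=\pm\frac12$. Since $\chi(x)\ge\min\{x,1\}$ for $x\ge0$, Proposition \ref{prop:reg} applies with $\gamma=M/m$ for all large $j$. It gives
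$$
\int_Ev^\eps(t)\,dx\le\frac{2M}m\,w^{\eps,j}(|E|/2,t).
$$
Let $\eps\to0$ (if $\alpha\le1$) and then $j\to\infty$. The monotone functions $w^{\eps,j}(t)$ converge to $w_m(t)$ in $L^1_{loc}$. Hence the upper limit of $2w^{\eps,j}(r,t)$ is at most $2w_m(r+,t)=mK_m(t)([-r,r])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $v\equiv u-\tu$ and $v_0\equiv v(0)$.

\medskip
{\it Step 1: proof of \eqref{main}.} Take $\cE=\cM$. Proposition \ref{prop:ent} gives
$$
\pm v(t)\prec\|(v_0)_\pm\|_1K_m(t).
$$
We use the Hardy--Littlewood--P\'olya theorem: if the decreasing rearrangements of $g_1,g_2\ge0$ satisfy $\int_0^sg_1^*\le\int_0^sg_2^*$ for all $s$, then $\|g_1\|_p\le\|g_2\|_p$. It yields $\|v(t)_\pm\|_p\le\|K_m(t)\|_p\|(v_0)_\pm\|_1$ whenever $K_m(t)\in L^p$. For $p=1$ this bound is immediate. Adding the two bounds gives \eqref{main}.

\medskip
{\it Step 2: optimality in \eqref{main}.} For $m>0$, take $\tu=W_m$ and $u=W_m(\cdot-h,\cdot)$ with $h>0$. Then
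$$
\frac{v(t)}{\|v_0\|_1}=K_m(t)*\frac1h\mathbf 1_{(0,h)} .
$$
As $h\to0$, the $L^p$-norm of this function tends to $\|K_m(t)\|_p\in(0,\infty]$.

For $m=0$, take $\tu_0=0$ and $u_0=\delta\rho_n$. By \eqref{duh}, $u(t)/\delta\to S_\alpha(t)\rho_n$ in $\mathcal D'$ as $\delta\to0$. So any admissible constant is at least $\|S_\alpha(t)\rho_n\|_p$, which tends to $\|p_\alpha(t)\|_p$.

\medskip
{\it Step 3: proof of \eqref{lip}.} Take $\cE=\cI$ in Proposition \ref{prop:ent} and let the interval shrink to a point. We obtain
\begin{equation}\label{one}
\pm v(t)\le A\sup_{I\in\cI}\int_I\pm v_0\,dx\quad\text{a.e.}
\end{equation}
For $u_0=\tu_0(\cdot-h)$ and $x_1<x_2$, we have
$$
\int_{x_1}^{x_2}v_0\,dx=\int_0^h\big(\tu_0(x_1-s)-\tu_0(x_2-s)\big)\,ds\in[-h\osc\tu_0,\,hm].
$$
Thus \eqref{one} implies \eqref{lip}.

\medskip
{\it Step 4: proof of \eqref{qp}.} Let $B\equiv1+mtA$ and $\sigma\ge0$. The solutions with data $\tu_0\pm\sigma$ are $\tu^\pm(x,t)=\tu(x\mp\sigma t,t)\pm\sigma$. By \eqref{lip}, $\pm(\tu^\pm(t)-\tu(t))\le B\sigma$. Applying \eqref{one} with $\tu^\pm$ in place of $\tu$, we find
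$$
\|v(t)\|_\infty\le B\sigma+A\|(|v_0|-\sigma)_+\|_1 .
$$
The choices $\sigma=0$ and $\sigma=\|v_0\|_\infty$ give the cases $(1,\infty)$ and $(\infty,\infty)$. For $1<q<\infty$, use $(s-\sigma)_+\le(q-1)^{q-1}q^{-q}\sigma^{1-q}s^q$ and take $\sigma=\frac{q-1}q(A/B)^{1/q}\|v_0\|_q$. This gives
$$
\|v(t)\|_\infty\le A^{1/q}B^{1-1/q}\|v_0\|_q .
$$

Next, let $z$ be the solution with datum $\tu_0+\max\{-\sigma,\min\{v_0,\sigma\}\}$. We have just shown that $|z(t)-\tu(t)|\le B\sigma$. By $L^1$-contraction,
\begin{equation}\label{trunc}
\|(|v(t)|-B\sigma)_+\|_1\le\|u(t)-z(t)\|_1\le\|(|v_0|-\sigma)_+\|_1 .
\end{equation}
Multiply by $q(q-1)\sigma^{q-2}$ and integrate over $\sigma>0$. We get $\|v(t)\|_q\le B^{1-1/q}\|v_0\|_q$, which also holds for $q=1$. H\"older's inequality now gives \eqref{qp}.

\medskip
{\it Step 5: optimality in \eqref{qp}.} The cases $(1,1)$ and $(1,\infty)$ follow from Step 2. For $(\infty,\infty)$, take $\tu_0=-\frac m2\sign x$ and $u_0=\tu_0+\sigma$. Then
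$$
\frac{v(t)}\sigma=1+mt\,K_m(t)*\frac1{\sigma t}\mathbf 1_{(0,\sigma t)},
$$
whose sup norm tends to $B$ as $\sigma\downarrow0$.
\end{proof}

Proposition \ref{prop:ent} also gives the basic properties of the kernel.

\begin{lemma}\label{lem:K}
The function $H_m(t)$ is concave on $(0,\infty)$. If $0\le m'\le m$ and $t'\ge t>0$, then
\begin{equation}\label{mono}
H_{m'}(x,t')\le H_m(x,t)\ \text{ for }x>0,\qquad\|K_{m'}(t')\|_p\le\|K_m(t)\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $m'>0$. Apply Proposition \ref{prop:ent} with $\cE=\cM$, $\tu_0=W_{m'}(t'-t)$ and $u_0=\tu_0(\cdot-h)$. We get $K_{m'}(t')*h^{-1}\mathbf 1_{(0,h)}\prec K_m(t)$. Letting $h\to0$ gives the inequality for the norms, and also
$$
K_{m'}(t')(E)\le K_m(t)([-|E|/2,|E|/2])\quad\text{for bounded open }E .
$$
Take $m'=m$, $t'=t$ and $E=(-x,x)\cup\{z:y<|z|<y+h\}$ with $0<x\le y$. At points of continuity we obtain
$$
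H_m(y+h,t)-H_m(y,t)\le H_m(x+h,t)-H_m(x,t).
$$
This proves concavity. The choice $E=(-x,x)$ then gives the first inequality in \eqref{mono}. The case $m'=0$ follows from \eqref{mu0}.
\end{proof}

So $K_m(t)$ is the sum of a possible atom at the origin and an even density which is non-increasing on $(0,\infty)$. In all cases,
\begin{equation}\label{slope}
\|K_m(t)\|_\infty=\lim_{x\downarrow0}H_m(x,t)/x .
\end{equation}

\section{Qualitative study of the kernel for $\alpha<1$}\label{sec:super}

\subsection{Differential inequalities}
Let $0<\alpha<1$, $m>0$ and $w\equiv w_m$. For $x>0$ we have $0<mH_0\le w\le m/2$ and $0\le xw_x\le w$. By Lemma \ref{lem:conc}, $w$ is locally Lipschitz on $\{x>0,\ t\ge0\}$, and $w_t=ww_x-\Da w$ a.e. there.

\begin{lemma}\label{lem:ineq}
Let $t\ge0$, $s>0$ and $X_s\equiv(\alpha ks)^{1/\alpha}$. Then
\begin{gather}
\frac1{m\|K_m(t+s)\|_\infty}\ge\frac{X_s}{w(X_s,t)}-s,\label{fw}\\
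w(x,t+s)\ge e^{-k_1sx^{-\alpha}}w(x,t)\quad\text{for }x>0.\label{bw}
\end{gather}
For every $t>0$ and a.e. $x>0$,
\begin{equation}\label{stat}
ww_x\le\Da w\qquad\text{and}\qquad w_x\le k_1x^{-\alpha}.
\end{equation}
In particular, if $K_m(t)$ has no atom, then $w(x,t)\le k_2x^{1-\alpha}$ for $x>0$.
\end{lemma}

\begin{proof}
Put $y\equiv x/w$, so that $y_x=(w-xw_x)/w^2$. By Lemma \ref{lem:conc}(a),
$$
y_t=\frac x{w^2}(\Da w-ww_x)\ge kx^{1-\alpha}y_x-\frac{xw_x}w\ge kx^{1-\alpha}y_x-1\quad\text{a.e.}
$$
We integrate along the curves $\dot x=-kx^{1-\alpha}$. This is valid for almost every curve by Fubini's theorem, and then for all of them by continuity. We obtain
$$
y(x,t+s)\ge y\big((x^\alpha+\alpha ks)^{1/\alpha},t\big)-s .
$$
Letting $x\downarrow0$ and using \eqref{slope} gives \eqref{fw}.

Lemma \ref{lem:conc}(b) gives $w_t\ge-k_1x^{-\alpha}w$, hence \eqref{bw}.

By \eqref{mono}, $w_t\le0$ for $x>0$. So the first inequality in \eqref{stat} holds for a.e. $t$. Both sides are continuous in $t$ with values in $\mathcal D'(0,\infty)$, so it holds for all $t>0$. The second inequality follows from the first and Lemma \ref{lem:conc}(b). Integrating it gives the last claim.
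\end{proof}

\subsection{From continuity to Lipschitz continuity}
The next lemma rules out an interval of times during which $K_m$ has no atom but is unbounded.

\begin{lemma}\label{lem:gap}
If $K_\mu(1)$ has no atom, then $K_{\mu'}(1)$ is bounded for all $0\le\mu'<\mu$.
\end{lemma}

\begin{proof}
{\it Step 1: a lower bound on the diffusion.} Let $\phi\equiv w_\mu(\cdot,1)$. By Lemma \ref{lem:ineq}, $\phi\phi'\le\Da\phi$ and $\phi/x\le k_2x^{-\alpha}$. With Lemma \ref{lem:conc}(a), this gives
\begin{equation}\label{coer}
\frac{\phi^2}x=\phi\phi'+\frac\phi x(\phi-x\phi')\le\frac1{c_0}\Da\phi,\qquad\frac1{c_0}\equiv1+\frac{k_2}k .
\end{equation}

\medskip
{\it Step 2: a supersolution.} Fix $\theta\in(0,1)$ and $L_0>0$. Put $R\equiv1+\frac4{(1-\theta)c_0}$ and
\begin{gather*}
L(s)\equiv\frac{L_0}{1-RL_0s},\qquad\rho(s)\equiv\sqrt\theta-\frac1R\log\frac{L(s)}{L_0},\\
\omega(x,s)\equiv\rho(s)^2\phi(x)+L(s)x .
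\end{gather*}
Then $L'=RL^2$ and $\rho'=-L$, and $\rho$ vanishes at some $s_0<1/(RL_0)$. For $0\le s\le s_0$ and $x>0$, the bounds $x\phi'\le\phi$ and $\rho^2\le\theta$ give
$$
\omega\omega_x=\rho^4\phi\phi'+\rho^2L(\phi+x\phi')+L^2x\le\theta\rho^2\Da\phi+2\rho L\phi+L^2x .
$$
Since $\Da\omega=\rho^2\Da\phi$, we deduce from \eqref{coer} that
$$
\omega_s+\Da\omega-\omega\omega_x\ge(1-\theta)c_0\frac{\rho^2\phi^2}x-4\rho L\phi+(R-1)L^2x\ge0 .
$$
The middle expression is a perfect square, by the choice of $R$.

\medskip
{\it Step 3: comparison.} Let $z(x,s)\equiv w_{\theta\mu}(x,1+s)$ and $g\equiv z-\omega$. By \eqref{mono}, $z(\cdot,0)\le\theta\phi$, so $g(\cdot,0)\le0$ on $(0,\infty)$. The set $O_s\equiv\{x>0:g(x,s)>0\}$ lies in $(0,\mu/L_0)$. On this interval $|g_s|\le C(1+x^{-\alpha})$. Hence $\int_0^\infty g_+\,dx$ is Lipschitz in $s$, and for a.e. $s$
$$
\frac d{ds}\int_0^\infty g_+\,dx\le\frac12\int_0^\infty\big((z^2-\omega^2)_+\big)_x\,dx-\int_{O_s}\Da g\,dx .
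$$
The first term equals $-\frac12(z^2-\omega^2)_+(0+,s)\le0$.

In the second term, insert \eqref{half}. The double integral over $O_s\times O_s$ converges absolutely, because $g$ has bounded variation on bounded intervals and $\alpha<1$. It vanishes by antisymmetry. The remaining contributions to $\int_{O_s}\Da g\,dx$ are non-negative.

Therefore $g\le0$ up to time $s_0$, and $w_{\theta\mu}(x,1+s_0)\le L(s_0)x$. By \eqref{slope} and \eqref{scal}, $K_{\mu'}(1)$ is bounded for $\mu'=\theta\mu(1+s_0)^{1-1/\alpha}$. This number tends to $\mu$ as $\theta\to1$ and $L_0\to\infty$. We conclude by \eqref{mono}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:super}}
Inequality \eqref{fw} with $t=0$ and $w(X_s,0)=m/2$ is \eqref{explicit}. Define
$$
\mu_\alpha\equiv\sup\{\mu\ge0:\ K_\mu(1)\text{ has no atom}\}.
$$
If $K_\mu(1)$ has no atom, then $\mu H_0(1,1)\le w_\mu(1,1)\le k_2$. Together with \eqref{explicit}, this gives
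$$
2(2G_\alpha)^{1/\alpha}\le\mu_\alpha\le k_2/H_0(1,1).
$$
Now $t>T_m$ is equivalent to $mt^{1-1/\alpha}<\mu_\alpha$. Hence p1 and p3 follow from \eqref{scal} and Lemma \ref{lem:gap}.

We prove p2. Let $T\equiv T_m$. For $t>T$ we have $w(x,t)\le k_2x^{1-\alpha}$, and this bound persists at $t=T$ by continuity. So $K_m(T)$ has no atom, and \eqref{stat} gives the upper bound on its density.

For $0<s<T/2$, p1 shows that $\|K_m(T-s)\|_\infty=\infty$. Hence \eqref{fw} gives $w(X_s,T-2s)\ge X_s/s=\alpha kX_s^{1-\alpha}$. By \eqref{bw},
$$
w(X_s,T)\ge cX_s^{1-\alpha},\qquad c\equiv\alpha k\,e^{-2k_1/(\alpha k)} .
$$
Choose $R>1$ with $cR^{1-\alpha}\ge2k_2$. By concavity, for small $x>0$,
$$
w_x(x,T)\ge\frac{w(Rx,T)-w(x,T)}{Rx}\ge\frac{k_2}R\,x^{-\alpha}.
$$
This proves p2.

It remains to prove p4. By \eqref{scal}, the ratio equals $\|K_\mu(1)\|_p/\|p_\alpha(1)\|_p$ with $\mu=mt^{1-1/\alpha}$. By \eqref{mono}, it is non-increasing in $t$ and at least $1$. For $0<s<1$, \eqref{fw} and \eqref{mu0} give
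$$
\liminf_{\mu\downarrow0}\frac1{\|K_\mu(1)\|_\infty}\ge\frac{X_s}{H_0(X_s,1-s)}\ge\frac1{\|p_\alpha(1-s)\|_\infty}.
$$
Letting $s\to0$ settles the case $p=\infty$. By \eqref{mu0} and concavity, $K_\mu(1)\to p_\alpha(1)$ a.e. The convergence holds in $L^1$ by Scheff\'e's lemma. Since the densities are uniformly bounded for small $\mu$, it holds in $L^p$ for all $p<\infty$. \qed

\section{Qualitative study of the kernel for $\alpha\ge1$}\label{sec:crit}

This section contains the proof of Theorem \ref{thm:crit}.

\subsection{The self-similar profile for $\alpha=1$}
By \eqref{scal} we may take $t=1$. By \eqref{mono} it suffices to treat $m\ge4$. Put $a\equiv m/2$ and $\phi\equiv w_m(\cdot,1)$, and note that $k=2/\pi$. Since $w_m(x,t)=\phi(x/t)$, the profile satisfies
\begin{equation}\label{prof}
(x+\phi)\phi'=\Lambda^1\phi\quad\text{a.e. on }(0,\infty).
\end{equation}
By \eqref{mono},
\begin{equation}\label{arct}
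\frac a2\min\{x,1\}\le\frac{2a}\pi\arctan x\le\phi(x)\le a\quad\text{for }x>0 .
\end{equation}
In Steps 1--3 all constants are absolute.

\medskip
{\it Step 1: the inner scale.} By \eqref{prof}, Lemma \ref{lem:conc}(a) and $x\phi'\le\phi$,
$$
-\Big(\log\frac\phi x\Big)'=\frac1x-\frac{\phi'}\phi\le\frac{(x+\phi)\phi'}{k\phi}\le\frac{1+\phi'}k .
$$
Hence $\phi(y)/y\le e^{(x+\phi(x))/k}\phi(x)/x$ for $0<y<x$. In particular, $\phi$ is Lipschitz on $\R$. Define $x_0\in(0,1)$ by $x_0+\phi(x_0)=1$. By \eqref{arct}, $\phi(x_0)\ge x_0$. Therefore
\begin{equation}\label{inner}
\tfrac12\le\phi(x_0)\le1,\qquad\|\phi'\|_\infty\le e^{\pi/2}/x_0 .
\end{equation}

\medskip
{\it Step 2: a bound independent of $m$.} Integrate \eqref{prof} over $(x/2,x)$. By concavity and Lemma \ref{lem:conc}(c),
$$
\frac x4\,\phi(x)\phi'(x)\le\int_{x/2}^x\phi\phi'\,dy\le C\phi(x).
$$
Thus
\begin{equation}\label{xphi}
x\phi'(x)\le C\quad\text{for a.e. }x>0.
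\end{equation}

\medskip
{\it Step 3: determination of $x_0$.} The function $\Lambda^1\phi$ is the Hilbert transform of the even function $\phi'\in L^1\cap L^\infty$. So, in the sense of distributions,
$$
\Lambda^1\phi(x)=\frac d{dx}\,\frac1\pi\int_0^\infty\log\Big|1-\frac{x^2}{y^2}\Big|\,\phi'(y)\,dy .
$$
For $y<x$, write the logarithm as $\log(1-y^2/x^2)+2\log(x/y)$. Then \eqref{prof} becomes
\begin{equation}\label{Q}
(x+\phi)\phi'=k\frac\phi x+kQ',\quad
Q(x)\equiv\frac12\int_0^\infty\log\Big(1-\min\Big\{\frac xy,\frac yx\Big\}^2\Big)\phi'(y)\,dy .
\end{equation}
By \eqref{xphi}, $|Q|\le C\int_0^1|\log(1-s^2)|\,ds/s\le C$. By \eqref{Q}, $Q$ is locally Lipschitz on $(0,\infty)$.

Divide \eqref{Q} by $x+\phi$ and integrate over $(x_0,\infty)$. The function $1/(x+\phi)$ decreases from $1$ to $0$ there, so an integration by parts bounds the contribution of $Q'$ by $2k\|Q\|_\infty$. Hence
$$
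a=kI+O(1),\qquad I\equiv\int_{x_0}^\infty\frac\phi{x+\phi}\,\frac{dx}x .
$$
Since $\phi\le a$, we have $I\le\log(1+a/x_0)$. On $(x_0,1)$ we have $\phi/(x+\phi)\ge1-x$, and on $(1,\infty)$ we have $\phi\ge a/2$. Thus $I\ge\log(1/x_0)-1+\log(1+a/2)$. It follows that $I=\log(a/x_0)+O(1)$. As $a/k=\pi m/4$, we obtain
$$
\frac1{x_0}\asymp\frac{e^{\pi m/4}}m .
$$

\medskip
{\it Conclusion.} By \eqref{inner} and \eqref{xphi}, $\phi'(x)\le C\min\{1/x_0,1/|x|\}$. By \eqref{inner} and H\"older's inequality, $\frac12\le\|\phi'\|_p\,x_0^{1-1/p}$. For $p>1$ these two bounds give $\|\phi'\|_p\asymp x_0^{-(1-1/p)}$. Since $K_m(1)=\phi'/m$, this proves \eqref{crit}. \qed

\subsection{The case $1<\alpha\le2$}
Let $m>0$ and $A\equiv\|K_m(t)\|_\infty$. The kernel $K_1(1)$ is bounded by \cite{DGV}. So \eqref{scal} and \eqref{mono} give $A\le Ct^{-1/\alpha}$ for $t\le m^{-\alpha/(\alpha-1)}$. By monotonicity in time, $A\le Cm^{1/(\alpha-1)}$ for larger $t$.

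Conversely, $A\ge\|p_\alpha(t)\|_\infty$ by \eqref{mono}. For $w\equiv w_m$ and $x>0$, the inequality $w_t\le0$ gives $ww_x\le\Da w$. Hence $m^2/8\le\int_0^\infty\Da w\,dx$. If $\alpha=2$, this integral equals $mA$. If $\alpha<2$, it is at most $CmA^{\alpha-1}$, by Lemma \ref{lem:conc}(d) and $w\le m\min\{Ax,1/2\}$. In both cases $A\ge cm^{1/(\alpha-1)}$. \qed

\section{Asymptotic study and general fluxes for $\alpha<1$}\label{sec:asy}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Let $\delta\equiv u_+-u_-$. The solution with datum $U_0$ is $U(x,t)=\overline c+\delta H_{-\delta}(x-\overline ct,t)$. By \eqref{main},
$$
\|u(t)-U(t)\|_p\le\|K_m(t)\|_p\|u_0-U_0\|_1 .
$$
By p4, this is $O(t^{-\frac1\alpha(1-\frac1p)})$ as $t\to\infty$. With $\mu\equiv-\delta t^{1-1/\alpha}$, \eqref{scal} gives
$$
\|U(t)-(S_\alpha(t)U_0)(\cdot-\overline ct)\|_p=|\delta|\,t^{\frac1{\alpha p}}\|H_\mu(1)-H_0(1)\|_p .
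$$
It therefore suffices to show that $\|H_\mu(1)-H_0(1)\|_p/|\mu|$ is bounded above for all $\mu\ne0$, and bounded away from zero as $\mu\to0$.

For $p=1$, the upper bound follows from \eqref{duhH}, since $H_\mu^2(\tau)$ has total variation at most $1$. For $p=\infty$, it is trivial if $|\mu|\ge G_\alpha^{1/\alpha}$. For smaller $|\mu|$, \eqref{lip} and \eqref{explicit} give $\|\partial_xH_\mu(\tau)\|_\infty\le C$ for $\frac12\le\tau\le1$. Then \eqref{duhH} yields
$$
\|H_\mu(1)-H_0(1)\|_\infty\le|\mu|\int_0^{1/2}\!\|\partial_xp_\alpha(1-\tau)\|_1\,d\tau+|\mu|\int_{1/2}^1\!\|\partial_xH_\mu(\tau)\|_\infty\,d\tau\le C|\mu| .
$$
The other values of $p$ follow by interpolation.

For the lower bound, \eqref{duhH} and \eqref{mu0} show that, as $\mu\to0$,
$$
\frac{H_\mu(1)-H_0(1)}\mu\longrightarrow Z\equiv\int_0^1S_\alpha(1-\tau)\big(H_0(\tau)p_\alpha(\tau)\big)\,d\tau\quad\text{in }\mathcal D'(\R).
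$$
The function $H_0(\tau)p_\alpha(\tau)$ is odd and positive on $(0,\infty)$. Convolution with $p_\alpha(1-\tau)$ preserves these two properties, so $Z\ne0$. We conclude by lower semicontinuity of the $L^p$-norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
After subtracting a constant and passing to a moving frame, we may assume that $0\in J$ and $f'(0)=0$. Then $|f'|\le m$ on $J$. By \eqref{loc} we may also assume that $u_0,\tu_0\in C_c^\infty(\R^d)$. Indeed, cutting off and mollifying keeps the values in $J$ and does not increase $\|u_0-\tu_0\|_q$.

\medskip
{\it Step 1: the gradient bound.} Let $z$ solve \eqref{gen} with the additional term $-\eps\Delta z$ and datum $u_0$. It is smooth, takes values in $J$, and tends to zero at infinity. As $\eps\to0$ it converges to $u$ in $C([0,T];L^1_{loc})$, by the usual $BV$ bound and uniqueness (cf. \cite[Thm.~4.1 and Rem.~4.2]{AIK}).

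Let $w=w^{\eps,j}$ be as in the proof of Proposition \ref{prop:ent}, with $j$ large. Let $\Omega$ be as in the proof of Proposition \ref{prop:reg}, with $\gamma=1$ and $N>\sup_{[0,T]}\|w_x\|_\infty+m$. We claim that
$$
z(x,t)-z(y,t)<\Omega(|x-y|/2,t)\quad\text{for all }x,y\in\R^d,\ t\in[0,T].
$$
This holds at $t=0$. If it fails, there is a first time at which equality holds at some points $x,y$, with $x-y=2re$, $r>0$ and $|e|=1$. There $\nabla z(x)=\nabla z(y)=\lambda e$, where $\lambda=w_x(r)+\sigma$. The convection terms thus contribute at most $\lambda\beta$ to $z_t(x)-z_t(y)$, where
$$
\beta\equiv z(x)-z(y)=2w(r)+\sigma(1+2r)\le m .
$$

For the diffusion we use the reflection argument of \cite{KNV}. The kernel $P_h^d$ of the $d$-dimensional regularized semi-group is radially non-increasing, and its one-dimensional marginal is $P_h$. Let $\xi\mapsto\overline\xi$ be the reflection exchanging $x$ and $y$, and let $\Pi$ be the half-space of points closer to $x$. Then
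\begin{align*}
P_h^d*z(x)-P_h^d*z(y)&=\int_\Pi\big(P_h^d(x-\xi)-P_h^d(y-\xi)\big)\big(z(\xi)-z(\overline\xi)\big)\,d\xi\\
&\le\int_0^\infty\big(P_h(\rho-r)-P_h(\rho+r)\big)\Omega(\rho)\,d\rho\\
&=-\int_0^\infty\psi_h'\,\Omega\,d\rho\le\int_0^1\Omega(r_s)\,ds .
\end{align*}
By \eqref{layer} and differentiation at $h=0$, the diffusion contributes at most $-2\cL w(r)$. We reach the contradiction \eqref{contra}, with $m$ in place of $\|b_x\|_1$.

Letting $\delta\to0$, $\eps\to0$ and $j\to\infty$, we obtain for a.e. $x,y$
$$
|u(x,t)-u(y,t)|\le2w_m(|x-y|/2,t)\le m\|K_m(t)\|_\infty|x-y| .
$$

\medskip
{\it Step 2: the case $p=\infty$.} The scaling $\lambda^{\alpha-1}u(\lambda x,\lambda^\alpha t)$ replaces $f$ by $\lambda^{2\alpha-2}f(\lambda^{1-\alpha}\,\cdot)$ and preserves the bound on $f''$. So we may assume that $t=1$ and, increasing $m$ if necessary, that $T_m=1/\theta$. Let $t_1\equiv(1+1/\theta)/2$ and $L\equiv m\|K_m(t_1)\|_\infty<\infty$. From now on, constants depend only on $d,\alpha,\theta$.

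Put $v\equiv u-\tu$, and assume $v(0)\ne0$. By \eqref{loc},
$$
\sup_{\tau\le1}\,\sup_x\int_{B(x,1)}|v(\tau)|\,dy\le M\equiv C\|v(0)\|_q .
$$
By Step 1 and the equation, $u$ and $\tu$ are Lipschitz on $\R^d\times[t_1,1]$. Since $\alpha<1$, the function $(-\Delta)^{\alpha/2}v$ is continuous there. Moreover,
$$
v_t+f'(u)\cdot\nabla v\le L|v|-(-\Delta)^{\alpha/2}v\quad\text{a.e.}
$$
The drift and the right-hand side are continuous. By mollification of $v$, the inequality therefore holds along every integral curve of $f'(u)$.

The function $v(\tau)$ is integrable and Lipschitz, so $\ell(\tau)\equiv\max v_+(\tau)$ is attained at some $x_\tau$. Following the curve through $(x_\tau,\tau)$ backward in time, we get
$$
\ell'\le L\ell-(-\Delta)^{\alpha/2}v(x_\tau,\tau)\quad\text{a.e. on }\{\ell>0\}.
$$
For $0<r\le1$, since $x_\tau$ is a maximum point,
$$
(-\Delta)^{\alpha/2}v(x_\tau,\tau)\ge c\int_{|\xi|>r}\frac{\ell-v(x_\tau+\xi,\tau)}{|\xi|^{d+\alpha}}\,d\xi\ge c_1r^{-\alpha}\big(2\ell-C_1Mr^{-d}\big).
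$$
If $Y\equiv\ell/(C_1M)\ge1$, the choice $r=Y^{-1/d}$ gives $Y'\le LY-c_1Y^{1+\alpha/d}$. Hence $Y(1)\le C$, whatever the value of $Y(t_1)$. Exchanging $u$ and $\tu$, we conclude that $\|v(1)\|_\infty\le C\|v(0)\|_q$.

\medskip
{\it Conclusion.} The truncated datum used in \eqref{trunc} lies between $u_0$ and $\tu_0$, so it takes values in $J$. By Step 2 with $q=\infty$, \eqref{trunc} holds with $B=C$. As before, this gives $\|v(1)\|_q\le C\|v(0)\|_q$. H\"older's inequality completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:conc}}\label{app}

Let $\phi_0\equiv\sign$, and for $r>0$ let
$$
\phi_r(x)\equiv\sign(x)\min\Big\{\frac{|x|}r,1\Big\}=\frac1{2r}\int_{-r}^r\sign(x-y)\,dy .
$$
Then $\phi=\phi(0+)\phi_0+\int_{(0,\infty)}\phi_r\,\nu(dr)$, where $\nu(dr)\equiv-r\phi''(dr)$ is a finite non-negative measure. All four assertions are linear in $\phi$, so it suffices to check them for each $\phi_r$.

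We have $\Da\phi_0=k\,\mathrm{p.v.}\sign(x)|x|^{-\alpha}$. This settles the case $r=0$, where both sides of (d) are infinite. For $r>0$ it gives
$$
\Da\phi_r(x)=\frac k{2r}\int_{|x-r|}^{x+r}s^{-\alpha}\,ds,\qquad x>0,\ x\ne r .
$$
These functions are non-negative and bounded in $L^1_{loc}(0,\infty)$, uniformly in $r$.

(a) We have $\phi_r-x\phi_r'=\mathbf 1_{\{x>r\}}$ on $(0,\infty)$. For $x>r$, Jensen's inequality gives $\Da\phi_r(x)\ge kx^{-\alpha}$.

(b) The interval of integration has length $2\min\{x,r\}=2r\phi_r(x)$. The mean of $s^{-\alpha}$ over it is at most the mean over $(0,x+r)$, which is at most $x^{-\alpha}/(1-\alpha)$.

(c) For $\alpha=1$,
$$
\int_{x/2}^x\Lambda^1\phi_r\,dy=\frac1\pi\int_{x/(2r)}^{x/r}\log\frac{s+1}{|s-1|}\,ds\le C\min\Big\{\frac xr,1\Big\}.
$$

(d) For $1<\alpha<2$, both integrals are finite and positive for $\phi_r$, and both are homogeneous of degree $1-\alpha$ in $r$. \qed

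\end{document}
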